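\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{algo}{Algorithm}

\renewcommand{\Pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\KL}[2]{D(#1\,\Vert\,#2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Av}{\operatorname{Av}}

\title{\textbf{Second-Order Optimal Round-Robin Kullback-Leibler Upper Confidence Bounds for Multiple Plays and Arbitrary Markovian Rewards}}
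\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider rested Markovian bandits with multiple plays. For an arbitrary family of irreducible chains with observed states, we give a round-robin rule that attains the asymptotic lower bound on the regret. At every instance it is optimal up to $O(\log\log T)$ among rules whose regret is locally uniformly logarithmic. For a one-parameter exponential family of chains, with only rewards observed and no Doeblin condition, a suboptimal arm at divergence rate $D$ is played at most $(\log T-\kappa\log\log T)/D+O(1)$ times in expectation. Here $\kappa=3/2$ if the horizon is unknown and $\kappa=5/2$ if it is known, and both constants are best possible in that class of rules. The same holds for i.i.d.\ exponential families, and for almost every instance of the family of all irreducible chains. At exceptional instances of the latter family a term of order $\sqrt{\log T}$ is unavoidable, and we identify its coefficient.
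\end{abstract}

\section{Introduction}

A player faces $K$ independent Markov chains on a finite state space, and advances $M$ of them in each of $T$ rounds. A chosen chain pays a known function of its new state, and the others keep their states. The transition matrices are unknown. The regret $R(T)$ compares the player with the $M$ arms of largest stationary means $\mu_1\ge\dots\ge\mu_M$.

\citet{Moulos20} analyzed a rule that computes one Kullback-Leibler upper confidence bound per round, visiting the arms in round-robin order. He assumed that the arms lie in a one-parameter exponential family, and that the generator of the family satisfies a Doeblin-type condition. His main theorem states that, for each small $\eps>0$,
\begin{equation}\label{eq:old}
R(T)\le\sum_{b:\mu_b<\mu_M}\frac{\mu_M-\mu_b}{\KL{\mu_b}{\mu_M-\eps}}\log T+O_\eps\big(\sqrt{\log T}\big).
\end{equation}
In this paper we remove both assumptions, and we determine the term that follows the leading one.

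\subsection{Contributions}

\begin{enumerate}
\item For exponential families we prove a maximal inequality that needs only irreducibility, Lemma~\ref{lem:max}. It yields Theorem~\ref{thm:exp}, in which the Doeblin condition, the slack $\eps$ and the $\sqrt{\log T}$ term of~\eqref{eq:old} are all gone, and the second-order term is negative.

\item For an arbitrary family of irreducible chains we give a rule that is asymptotically optimal, Corollary~\ref{cor:opt}. No compactness, convexity or continuity is assumed. Theorem~\ref{thm:gen} identifies the optimal regret of every instance up to $O(\log\log T)$, within the class of regular rules of Definition~\ref{def:reg}.

\item For the family of all irreducible chains, Theorem~\ref{thm:all} gives the exact coefficient of $\sqrt{\log T}$. It is positive in Example~\ref{ex}. At almost every instance it vanishes, and the bound of Theorem~\ref{thm:exp} holds.

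\item Theorem~\ref{thm:low} shows that the coefficients $3/2$ and $5/2$ are optimal, and Theorem~\ref{thm:iid} carries both bounds over to i.i.d.\ exponential families.
\end{enumerate}

The results have the following limits. Outside exponential families the states must be observed, and the index requires a nonconvex optimization for which we claim no efficient method. The optimality of $\kappa$ is proved at almost every instance. The additive constants are not made explicit.

\subsection{Motivation}

A one-parameter family describes a chain by its mean reward alone. Already with two states this leaves out how persistent the rewards are, which a player rarely knows beforehand. Lower-order terms matter too, because $\sqrt{\log T}$ and $\log\log T$ are not negligible next to $\log T$ at realistic horizons. They also tell us how to set the exploration function, which the leading term does not.

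\subsection{Related Work}

The logarithmic lower bound and the round-robin scheme are due to \citet{LR85}. \citet{AVW1,AVW2} extended both to multiple plays and to one-parameter Markovian rewards, and \citet{BK96} treated multi-parameter i.i.d.\ models. \citet{GL97} obtained first-order optimal rules for controlled Markov chains with a compact parameter space under regularity conditions. For rested chains without a parametric form, \citet{TL12} and \citet{RSS} proved logarithmic bounds, and the latter list matching upper and lower bounds as an open problem. Corollary~\ref{cor:opt} provides them. Recently \citet{Ramdas26} characterized the i.i.d.\ models in which the first-order bound is attainable. \citet{Sethi26} gave first-order optimal sequential tests for Markov chains, using essentially the statistic~\eqref{eq:E} below.

The second-order results that we know of concern i.i.d.\ rewards and single plays. The KL-UCB analysis of \citet{Cappe13} has a $\sqrt{\log T}$ remainder. \citet{HT15} and \citet{GHMS22} reached $\kappa=1$ for bounded rewards, and \citet{RZ24} reached $\kappa=3/2$ for Gaussian rewards with a known horizon. \citet{GMS19} proved a lower bound with a term of order $-\log\log T$, without a matching constant. Our value $5/2$ corresponds to the excluded endpoint of a condition of \citet{Lai87}, who proved first-order optimality for exploration functions at least $\log(T/n)+\xi\log\log(T/n)$ with $\xi>-3/2$.

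We borrow several techniques. Mixtures of martingales go back to \citet{Ville39} and \citet{Robbins70}, and we mix the exponential martingale used by \citet{Moulos20}. Lemma~\ref{lem:lead} is a variant of Lemma~5.3 of \citet{AVW1}. The cost $\frac12\log\log T$ of an unknown alternative appears in the work of \citet{Pollak78} on open-ended tests, and we derive it from mutual information in the manner of \citet{CB90}. A square-root term given by an expected Gaussian maximum is known in multihypothesis testing \citep{DTV00}.

\section{Problem Formulation}

\subsection{Families of Markov Chains}

Let $S$ be a set of $k$ states and $f:S\to[0,1]$ a nonconstant reward function. Let $\cI$ be the set of irreducible stochastic matrices on $S$. The \emph{edges} of $P\in\cI$ are the pairs with $P(x,y)>0$. We write $\pi_P$ for its stationary distribution and $\nu_P(x,y)=\pi_P(x)P(x,y)$ for its edge measure. Regarding $f$ as the function $(x,y)\mapsto f(y)$, the stationary mean and the divergence rate are
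\[
\mu(P)=\ip{\nu_P}{f},\qquad \KL PQ=\ip{\nu_P}{\log(P/Q)}\in[0,\infty].
\]
Logarithms of matrices are entrywise, and pairs of weight zero are omitted from inner products.

A known \emph{family} $\cP\subseteq\cI$ is given. Arm $a\in[K]$ is a chain $X^a_0,X^a_1,\dots$ with matrix $P_a\in\cP$, and its $n$-th play pays $f(X^a_n)$. The average of its first $n$ rewards is $\bar Y^a_n$. The initial states are arbitrary and fixed; random ones are handled by conditioning. We number the arms so that $\mu_a=\mu(P_a)$ is nonincreasing, and put $\Delta_b=\mu_M-\mu_b$. Sums over $b$ run over the arms with $\Delta_b>0$.

In Theorem~\ref{thm:exp} the player sees only rewards. In Theorems~\ref{thm:gen} and~\ref{thm:all} the player sees the initial states and the states of the played arms. All lower bounds allow the player to see the states.

\subsection{Regret Minimization}

Let $1\le M<K$ and $T\ge2K$. An allocation rule selects $M$ distinct arms in each round on the basis of the past. It is \emph{anytime} if it does not use $T$. Let $N_a(t)$ count the plays of arm $a$ in the first $t$ rounds. The regret $R(T)$ is $T\sum_{a\le M}\mu_a$ minus the expected total reward. By Lemma~\ref{lem:basic}(b) and the identity $\sum_aN_a(T)=MT$,
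\begin{equation}\label{eq:proxy}
R(T)=\sum_{a:\mu_a>\mu_M}(\mu_a-\mu_M)\,\E[T-N_a(T)]+\sum_b\Delta_b\,\E N_b(T)+O(1).
\end{equation}

Throughout, $c$ and $C$ are positive constants that may change from line to line. They may depend on the instance and the rule, but never on $T$, $t$, $n$, $x$ or $\eps$.

\subsection{Asymptotic Lower Bound}

For $\Delta_b>0$ let
\[
\cA=\{Q\in\cP:\mu(Q)>\mu_M\},\qquad \eps_Q=\mu(Q)-\mu_M,\qquad I_b=\inf_{Q\in\cA}\KL{P_b}{Q}\in(0,\infty].
\]
A rule is uniformly good if $R(T)=o(T^\alpha)$ for every instance and every $\alpha>0$. The classical change of measure, recalled in Appendix~\ref{a:low}, shows that such a rule satisfies
\begin{equation}\label{eq:first}
\liminf_{T\to\infty}\frac{R(T)}{\log T}\ge\sum_b\frac{\Delta_b}{I_b}.
\end{equation}
A second-order lower bound needs some uniformity over instances, see Remark~\ref{rem:unif}. We use a local, multiple-play version of the uniformly super-fast convergence of \citet{GMS19}. A subset of $\cP$ is \emph{bounded} if its closure lies in $\cI$. When we deal with a single exponential family (Theorems~\ref{thm:exp}, \ref{thm:low} and~\ref{thm:iid}), bounded means instead that the natural parameters stay in a compact set.

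\begin{definition}[Regular rule]\label{def:reg}
A rule is \emph{regular} if for every bounded set there is a $C$ such that, for all $T$ and all instances with arms in that set,
\[
\E N_b(T)\le\frac{C\log T}{(\mu_M-\mu_b)^2}\ \text{ if }\mu_b<\mu_M,\qquad
\E[T-N_a(T)]\le\frac{C\log T}{(\mu_a-\mu_{M+1})^2}\ \text{ if }\mu_a>\mu_{M+1}.
\]
\end{definition}

\subsection{One-Parameter Exponential Families of Markov Chains}

For $Q\in\cI$ and $\varphi:S\times S\to\R$, let $e^{\Lambda_Q(\varphi)}$ and $v$ be the Perron-Frobenius eigenvalue and right eigenvector of the matrix $Q(x,y)e^{\varphi(x,y)}$. The \emph{tilt} of $Q$ is
\[
Q^\varphi(x,y)=Q(x,y)\,e^{\varphi(x,y)-\Lambda_Q(\varphi)}\,v(y)/v(x).
\]
We use the following standard facts \citep{Miller61,HW16}. The eigenvalue and the normalized eigenvector are analytic in $(Q,\varphi)$, and $\nabla\Lambda_Q(\varphi)=\nu_{Q^\varphi}$. The number $\ip{\varphi}{\nabla^2\Lambda_Q(0)\varphi}$ is the asymptotic variance of $\sum_i\varphi(X_{i-1},X_i)$ under $Q$. It vanishes exactly when $\varphi$ is \emph{trivial} on $Q$, meaning that $\varphi(x,y)=a+h(y)-h(x)$ on the edges of $Q$ for some $a$ and $h$. By stationarity,
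\begin{equation}\label{eq:tilt}
\KL P{Q^\varphi}=\KL PQ-\ip{\nu_P}{\varphi}+\Lambda_Q(\varphi).
\end{equation}

Write $Q_\theta=Q^{\theta f}$. The exponential family generated by $P\in\cI$ is $\{P_\theta:\theta\in\R\}$. We assume that $f$ is not trivial on $P$, since otherwise all arms have the same mean. With $\Lambda(\theta)=\Lambda_P(\theta f)$, the mean $\mu(\theta)=\Lambda'(\theta)$ has a positive derivative and maps $\R$ onto an open interval $\cM$. The divergence rate is
\[
\KL\theta\lambda=\Lambda(\lambda)-\Lambda(\theta)-\mu(\theta)(\lambda-\theta),
\]
which we also write as $\KL{\mu(\theta)}{\mu(\lambda)}$. In this family $I_b=\KL{\mu_b}{\mu_M}$.

\section{A Maximal Inequality for Markov Chains}

Put $\chi(\theta)=\theta+\mu(\theta)$. When $\bar Y_n\in\cM$, let $\hat\theta_n=\mu^{-1}(\bar Y_n)$ and $\hat\chi_n=\chi(\hat\theta_n)$. The Doeblin condition serves to bound the ratios of the entries of $v$ as $\theta\to-\infty$. We let these ratios grow, and pay for them with the penalty $\hat\chi_n^2$, which is typically bounded.

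\begin{lemma}[Maximal inequality for irreducible chains]\label{lem:max}
Let $\lambda'<\lambda$ range over a compact set, and let $\eps=\mu(\lambda)-\mu(\lambda')$. For every $x>0$ and every initial state,
\[
\Pr_\lambda\Big(\exists n\ge1:\ \bar Y_n\in\cM,\ \bar Y_n\le\mu(\lambda'),\ n\KL{\bar Y_n}{\mu(\lambda')}\ge x+\hat\chi_n^2\Big)\le\frac{Ce^{-x}}{x^{3/2}\eps^2(1+\eps x)^2}.
\]
\end{lemma}

The proof is in Appendix~\ref{a:conc}. The factor $x^{-3/2}$ is the source of the negative second-order term.

\section{The Round-Robin KL-UCB Rule for Multiple Plays and Markovian Rewards}

We keep the allocation scheme of \citet{Moulos20} and change the index. An index $U^a_n(t)$ is a function of the time $t$ and of the first $n$ observations of arm $a$. We write $U_a(t)$ and $\bar Y_a(t)$ for the index and the sample mean at $n=N_a(t)$.

\begin{algo}[Round-robin rule]\label{alg}
Let $\delta=1/(4K^2)$. In the first $K$ rounds play each arm $M$ times. For $t=K,\dots,T-1$:
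\begin{enumerate}
\item Let $W_t=\{a:N_a(t)\ge\delta t\}$. Let the \emph{leaders} $L_t$ be $M$ arms of $W_t$ with the largest sample means, and let $m_t=\min_{a\in L_t}\bar Y_a(t)$.
\item Let $b\equiv t+1\pmod K$. We say that $t$ is a \emph{turn} of $b$.
\item If $b\in L_t$ or $U_b(t)\le m_t$, play $L_t$ in round $t+1$. Otherwise play $L_t$ with $b$ in place of a leader whose sample mean is $m_t$.
\end{enumerate}
\end{algo}

The $M$-th most played arm has at least $t/K$ plays, so $|W_t|\ge M$. The indices depend on time through one of two \emph{clocks}, each with its own constant $\kappa$:
\[
s_t=8+t\quad(\text{anytime},\ \kappa=\tfrac32),\qquad
s_t=8+\min\{t\log^2t,\ T/\log T\}\quad(\text{known horizon},\ \kappa=\tfrac52).
\]
We set
\[
g(t)=\log s_t-\tfrac32\log\log s_t,\qquad \beta_t(\eps)=s_t\,\eps^2(1+\eps\log s_t)^2.
\]
In both cases $g(T)=\log T-\kappa\log\log T+O(1)$.

\subsection{Exponential Families}

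Let $U_n(t)=+\infty$ if $\bar Y_n\notin\cM$, and otherwise let
\begin{equation}\label{eq:U1}
U_n(t)=\sup\big\{\mu\in\cM:\ n\KL{\bar Y_n}{\mu}\le g(t)+\hat\chi_n^2\big\}.
\end{equation}
This index uses only rewards and can be computed by bisection.

\begin{theorem}[Exponential families: finite-time guarantees]\label{thm:exp}
Let the arms belong to the exponential family generated by any irreducible matrix. Algorithm~\ref{alg} with the index~\eqref{eq:U1} is regular, and for all $T$,
\begin{equation}\label{eq:sharp}
R(T)\le\sum_b\frac{\Delta_b}{I_b}\big(\log T-\kappa\log\log T\big)+C.
\end{equation}
\end{theorem}

\subsection{Arbitrary Families}

For a stochastic matrix $Q$ let $Q[n]=\prod_{i=1}^nQ(X_{i-1},X_i)$ be the likelihood of the first $n$ transitions of an arm. The evidence against $Q$ is
\begin{equation}\label{eq:E}
E_n(Q)=(n+1)^{-k^2}\max_{Q'}Q'[n]/Q[n],
\end{equation}
where the maximum is over all stochastic matrices. The index is
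\begin{equation}\label{eq:U2}
U_n(t)=\sup\big\{\mu(Q)-\eps:\ Q\in\cP,\ \eps>0,\ E_n(Q)<\beta_t(\eps)\big\}.
\end{equation}
Thus $U_n(t)>m$ exactly when some $Q\in\cP$ with $\mu(Q)>m$ has $E_n(Q)<\beta_t(\mu(Q)-m)$. An alternative that barely beats the leaders is dismissed on little evidence. This is why no continuity of $I_b$ in $\mu_M$ is needed.

The benchmark is the duration of a test run by someone who knows $P_b$ and $\mu_M$. Along the chain of arm $b$ define
\[
A_n(Q)=\log\frac{P_b[n]}{Q[n]},\qquad Z_n=\inf_{Q\in\cA}\{A_n(Q)-2\log\eps_Q\},
\]
and let $\tau(x)=\inf\{n\ge1:Z_n\ge x\}$ and $V_b(x)=\E\tau(x)$.

\begin{theorem}[Arbitrary families: matching finite-time bounds]\label{thm:gen}
Let $\cP$ be any subset of $\cI$. Algorithm~\ref{alg} with the index~\eqref{eq:U2} and either clock is regular, and at every instance
\[
R(T)\le\sum_b\Delta_bV_b(\log T)+C\log\log T.
\]
Conversely, at every instance every regular rule satisfies
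\[
R(T)\ge\sum_b\Delta_bV_b(\log T)-C\log\log T.
\]
\end{theorem}

\begin{corollary}[Asymptotic optimality]\label{cor:opt}
The rule of Theorem~\ref{thm:gen} satisfies $R(T)\le\sum_b(\Delta_b/I_b)\log T+C\sqrt{\log T}$. In particular $R(T)/\log T\to\sum_b\Delta_b/I_b$.
\end{corollary}

\subsection{The Family of All Irreducible Chains}

Let $\cP=\cI$. Let $\cQ_b$ be the set of minimizers of $\KL{P_b}{\cdot}$ over $\{Q:\mu(Q)\ge\mu_M\}$. It is nonempty and compact, but it may have several elements. Let $F_n(x,y)$ count the transitions from $x$ to $y$ among the first $n$, let $G_b$ be the Gaussian limit of $(F_n-n\nu_{P_b})/\sqrt n$ for arm $b$, and put
\[
\omega_b=\E\max_{Q\in\cQ_b}\ip{G_b}{\log Q}\ \ge0.
\]

To reach the constant $\kappa$ we add a second kind of evidence. For a matrix $Q$ with positive entries, let $\dot\nu_Q=\frac d{d\theta}\nu_{Q_\theta}|_{\theta=0}$ and let $\Gamma_Q$ be the line $\nu_Q+\R\dot\nu_Q$. Let $r=\lceil\sqrt{\log s_t}\,\rceil$. For $q$ in the grid $\{1/r,2/r,\dots,1\}^{S\times S}$, let $\tilde q$ be $q$ with its rows normalized. Define
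\[
E'_n(Q,t)=\max_q\ \frac{1}{r\,(1+r\dist(q,\Gamma_Q))^{k^2+1}}\cdot\frac{\tilde q[n]}{Q[n]},
\]
and $E'_n(Q,t)=0$ if $Q$ has a zero entry. The \emph{refined index} is~\eqref{eq:U2} with $\max\{E_n(Q),E_n'(Q,t)\}$ in place of $E_n(Q)$. The line $\Gamma_Q$ contains the edge measures of the chains whose closest alternative is $Q$, so the new evidence pays for one unknown parameter instead of $k(k-1)$.

\begin{theorem}[All irreducible chains: the second-order term]\label{thm:all}
For $\cP=\cI$, Algorithm~\ref{alg} with the refined index is regular and has the following properties.
\begin{enumerate}
\item[(a)] At every instance,
\[
R(T)=\sum_b\Delta_b\Big(\frac{\log T}{I_b}+\frac{\omega_b}{I_b^{3/2}}\sqrt{\log T}\Big)+o\big(\sqrt{\log T}\big),
\]
and every regular rule has at least this regret, up to $o(\sqrt{\log T})$.
\item[(b)] For every choice of the arms with $\mu_a\ge\mu_M$, and Lebesgue-almost every choice of the arms with $\mu_b<\mu_M$, the bound~\eqref{eq:sharp} holds.
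\end{enumerate}
\end{theorem}

\begin{example}[A three-state chain with $\omega_b>0$]\label{ex}
Let $S=\{0,1,2\}$, $f=(0,1,1)$ and $\mu_M=0.99$. Let $P_b(0,i)=P_b(i,0)=P_b(i,i)=1/2$ for $i=1,2$, so that each of the six edges has measure $1/6$. Changing row $1$ to $(1/200,199/200,0)$ gives the mean $101/102$. Hence $I_b\le\frac16\log100<0.77$.

If $\mu(Q)\ge0.99$ then $\pi_Q(1)Q(1,0)+\pi_Q(2)Q(2,0)\le\pi_Q(0)\le0.01$, so $\min_iQ(i,0)\le1/99$. If moreover $Q(0,1)Q(1,0)=Q(0,2)Q(2,0)$, then $\KL{P_b}Q\ge\frac13\log99-\log2>0.83$. These two products therefore differ for every $Q\in\cQ_b$.

Exchanging the states $1$ and $2$ in such a $Q$ gives another minimizer $Q'$. The function $\log(Q/Q')$ has opposite nonzero sums on the cycles $0\to1\to0$ and $0\to2\to0$, so it is not trivial on $P_b$. Thus $\omega_b\ge\frac12\E|\ip{G_b}{\log(Q/Q')}|>0$. Here the order of the remainder in Corollary~\ref{cor:opt} cannot be improved by any regular rule.
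\end{example}

\subsection{Optimality of the Constants}

\begin{theorem}[Second-order lower bound]\label{thm:low}
Let $\cP$ be a one-parameter exponential family, or let $\cP=\cI$. Consider any regular rule. Let $\kappa=3/2$ if the rule is anytime and $\kappa=5/2$ otherwise. For Lebesgue-almost every instance,
\[
\limsup_{T\to\infty}\Big\{R(T)-\sum_b\frac{\Delta_b}{I_b}\big(\log T-\kappa\log\log T\big)\Big\}>-\infty.
\]
\end{theorem}

So for regular rules the right side of~\eqref{eq:sharp} cannot be lowered, on any set of positive measure, by a term that tends to infinity. Knowing the horizon is worth $(\log\log T)/I_b$ plays of arm $b$.

\begin{remark}\label{rem:unif}
The proof of Lemma~\ref{lem:max} allows any fixed power of $1+\eps x$. With a clock of order $t/\log^jt$, the proof of~\eqref{eq:sharp} then gives the coefficient $j+3/2$ at each fixed instance. Uniformly good rules therefore have no optimal coefficient, and a condition such as regularity is needed.
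\end{remark}

\section{The Round-Robin KL-UCB Rule for Multiple Plays and i.i.d.\ Rewards}

Consider i.i.d.\ rewards with densities $e^{\theta y-\Lambda(\theta)}$ with respect to a measure on $\R$ that is not a point mass. Assume that the natural parameter space $\Theta$ is open. The rewards need not be bounded, so the Bernoulli, Gaussian, Poisson and exponential models are included.

\begin{theorem}[i.i.d.\ rewards]\label{thm:iid}
Theorems~\ref{thm:exp} and~\ref{thm:low} hold for every such family.
\end{theorem}

With a known horizon this raises the coefficient of $\log\log T$ from $1$ to $5/2$ for Bernoulli rewards, and from $3/2$ to $5/2$ for Gaussian rewards. The earlier bounds have other merits: those of \citet{HT15} and \citet{GHMS22} cover all distributions on $[0,1]$, and those of \citet{RZ24} have explicit constants.

\appendix

\section{Concentration Lemmata for Markov Chains}\label{a:conc}

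For a chain with matrix $P$ let $\Xi_n=F_n-n\nu_P$, so that $\bar Y_n-\mu(P)=\ip{\Xi_n}f/n$. We write $|\cdot|$ for the Euclidean norm. Ville's inequality states that a nonnegative supermartingale started at $1$ ever reaches $x$ with probability at most $1/x$.

\begin{lemma}\label{lem:basic}
The following hold uniformly for $P$ in a bounded set and for all initial states.
\begin{enumerate}
\item[(a)] $\Pr(\max_{i\le n}|\Xi_i|\ge x)\le Ce^{-cx^2/n}$, and $\Pr(\exists n\ge j:|\Xi_n|\ge n\eps)\le Ce^{-cj\eps^2}$.
\item[(b)] If $\tau$ is an integrable stopping time, possibly using variables independent of the chain, then $|\E\Xi_\tau|\le C$ and $\E\max_{i\le\tau}|\Xi_i|^2\le C(1+\E\tau)$.
\item[(c)] For all $Q\in\cI$, $|\mu(Q)-\mu(P)|\le C|Q-P|$ and $\KL PQ\ge c|Q-P|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|\varphi|\le1$ solve the Poisson equation $h(x)-Ph(x)=\sum_yP(x,y)\varphi(x,y)-\ip{\nu_P}\varphi$ by means of $(I-P+\mathbf 1\pi_P)^{-1}$. This inverse is continuous on $\cI$, so $|h|\le C$. Then $\ip{\Xi_n}\varphi+h(X_n)-h(X_0)$ is a martingale with bounded increments. Hoeffding's lemma and Ville's inequality give (a); when $x$ or $j\eps$ is bounded, the claims hold by enlarging $C$. Optional stopping and Doob's inequality give (b). For (c), solve $h-Ph=f-\mu(P)$ to get $\mu(Q)-\mu(P)=\pi_Q(Q-P)h$, and apply Pinsker's inequality to each row.
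\end{proof}

Part (b) applies to $\tau=N_a(T)$, with the other arms and any randomization as the independent variables.

\begin{lemma}\label{lem:renew}
Let $S_n=\ip{F_n}\varphi$ with $d=\ip{\nu_P}\varphi>0$. Let $\zeta$ be any random variable with $\Pr(\zeta\ge j)\le Ce^{-cj}$ for $j\ge0$. For $x\ge0$, $\E\#\{n\ge1:S_n\le x+\zeta\}\le x/d+C$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(a), from any state the number of $n$ with $S_n\le1$ has a bounded second moment. The first passage above $x$ has a bounded overshoot, so its mean is at most $x/d+C$ by Lemma~\ref{lem:basic}(b). The strong Markov property now gives $\E\#\{n:S_n\le x\}\le x/d+C$. It also shows that the number $J_j$ of visits to $(x+j,x+j+1]$ has $\E J_j^2\le C$. Finally $\sum_{j\ge0}\E[J_j;\zeta\ge j]\le C$ by the Cauchy-Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
The map $\chi$ is an increasing bijection onto $\R$. Let $\Pi_n$ be the average of $P_\theta[n]/P_\lambda[n]$ over $\theta$, where $\chi(\theta)$ is standard normal. It is a martingale of mean one under $\Pr_\lambda$.

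Let $v_\theta$ be the eigenvector that defines $P_\theta$. Its eigenvalue is at most $e^{\max(\theta,0)}$, so the eigenvector equation gives $v_\theta(y)/v_\theta(x)\le e^{|\theta|}/P(x,y)$ on every edge. By irreducibility all ratios of entries of $v_\theta$ are at most $e^{C(1+|\theta|)}$. Hence, when $\bar Y_n\in\cM$,
\[
\log\frac{P_\theta[n]}{P_\lambda[n]}\ge n\KL{\hat\theta_n}\lambda-n\KL{\hat\theta_n}\theta-C(1+|\chi(\theta)|).
\]
We also have
\begin{equation}\label{eq:sym}
\KL\theta{\theta'}+\KL{\theta'}\theta=(\theta-\theta')(\mu(\theta)-\mu(\theta'))\le(\chi(\theta)-\chi(\theta'))^2.
\end{equation}
So $n\KL{\hat\theta_n}\theta\le1$ on the window $|\chi(\theta)-\hat\chi_n|\le n^{-1/2}$. Integrating over this window gives
\[
\Pi_n\ge c\,n^{-1/2}\exp\big\{n\KL{\hat\theta_n}\lambda-\tfrac34\hat\chi_n^2\big\}.
\]

Now suppose that the event of the lemma occurs at $n$, and let $a=\mu(\lambda')-\bar Y_n\ge0$. Then
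\[
\KL{\hat\theta_n}\lambda=\KL{\hat\theta_n}{\lambda'}+\KL{\lambda'}\lambda+(\lambda-\lambda')a\ge\KL{\hat\theta_n}{\lambda'}+c\eps a.
\]
Since $\KL{\hat\theta_n}{\lambda'}\ge x/n$, inequality~\eqref{eq:sym} gives $\hat\chi_n^2\ge cx/n-1$. Since $\KL{\hat\theta_n}{\lambda'}\le Ca^2$ for small $a$, we also get $a\ge c\min\{1,\sqrt{x/n}\}$. Therefore
\[
\Pi_n\ge c\,n^{-1/2}e^{x+cz},\qquad z=\eps\min\{n,\sqrt{nx}\}+x/n.
\]
We claim that $e^{cz}\ge c\sqrt{n/x}\,(\eps x)^2(1+\eps x)^2$. If $n\ge x$, then $z\ge\eps\sqrt{nx}\ge\eps x$, and the right side is at most $cz^2(1+z)^2$. If $n<x$, then $z\ge\sqrt{\eps x}$, and the right side is at most $cz^4(1+z^2)^2$. The claim follows, and so $\Pi_n\ge ce^xx^{3/2}\eps^2(1+\eps x)^2$. Ville's inequality finishes the proof.
\end{proof}

\section{Concentration Properties of Upper Confidence Bounds}

Both clocks are nondecreasing, and so is $g$, with $g(t)\ge\frac13\log s_t$. They also satisfy
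\begin{equation}\label{eq:clock}
s_t\le Cs_{\lceil t/2\rceil},\qquad s_t\le C(1+t\log^2t),\qquad \sum_{t\le T}\frac1{s_t}\le C\log T,\qquad\sum_{t\le T}\frac1{s_t\log^2s_t}\le C.
\end{equation}

\begin{lemma}\label{lem:index}
Each of the three indices satisfies the following, for $0<\eps\le1$ and uniformly for an arm $P$ in a bounded set:
\begin{gather}
\Pr\big(\exists n\ge1,\ \exists u\in[t/2,t]:\ U_n(u)\le\mu(P)-\eps\big)\le C/\beta_t(\eps),\label{eq:valid}\\
\E\#\big\{n\le T:\ \max_{t\le T}U_n(t)>\mu(P)+\eps\big\}\le C\eps^{-2}\log T.\label{eq:coarse}
\end{gather}
\end{lemma}

\begin{proof}
\emph{The index~\eqref{eq:U1}.} Choose $\eps_0\le1$ so that $\mu(P)\pm\eps_0$ stay in a compact subset of $\cM$, and let $\eps'=\eps_0\eps$. If $U_n(u)\le\mu(P)-\eps'$, then $\bar Y_n\in\cM$, $\bar Y_n\le\mu(P)-\eps'$ and $n\KL{\bar Y_n}{\mu(P)-\eps'}\ge g(u)+\hat\chi_n^2$. Lemma~\ref{lem:max} with $x=g(\lceil t/2\rceil)$ gives~\eqref{eq:valid}, because $e^{-x}x^{-3/2}\le C/s_t$.

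If $|\bar Y_n-\mu(P)|\le\eps'/2$ and $U_n(t)>\mu(P)+\eps$, then $cn\eps^2\le g(T)+C$. The expected number of $n$ with $|\bar Y_n-\mu(P)|>\eps'/2$ is at most $C/\eps^2$ by Lemma~\ref{lem:basic}(a). This gives~\eqref{eq:coarse}.

\emph{The index~\eqref{eq:U2}.} Average $Q'[n]$ over matrices $Q'$ with independent uniform rows. A row that has been used $j$ times contributes the reciprocal of $\binom{j+k-1}{k-1}$ times the reciprocal of its multinomial coefficient. This is at least $(n+1)^{-k}$ times the maximal likelihood of that row. So $E_n(P)$ is dominated by a nonnegative supermartingale started at $1$. If $U_n(u)\le\mu(P)-\eps$ then $E_n(P)\ge\beta_u(\eps)\ge c\beta_t(\eps)$, and Ville's inequality gives~\eqref{eq:valid}.

Suppose that $|\Xi_n|\le c_1n\eps$, with $c_1$ small. Then every state has been left at least $cn$ times, and the empirical transition matrix is within $Cc_1\eps$ of $P$. By Lemma~\ref{lem:basic}(c) and Pinsker's inequality, every $Q$ with $\mu(Q)>\mu(P)+\eps$ has $\log E_n(Q)\ge cn\eps^2-k^2\log(n+1)$. As $\log\beta_T(1)\le C\log T$, the bound~\eqref{eq:coarse} follows as before.

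\emph{The refined index.} It is at most~\eqref{eq:U2}, so~\eqref{eq:coarse} holds. For $j\ge1$, at most $Crj^{k^2-1}$ grid points lie within distance $j/r$ of a given line. Hence the weights in $E'_n$ sum to at most $C$, and for each $r$ the process $E'_n(P,\cdot)$ is dominated by a martingale of mean at most $C$. Only boundedly many values of $r$ occur for $u\in[t/2,t]$, so~\eqref{eq:valid} holds too.
\end{proof}

\section{Analysis of Algorithm~\ref{alg}}

\subsection{Reduction to a Single Arm}

Let $\cE_t(\eps)$ be the event that, for every arm $a$,
\[
|\bar Y^a_n-\mu_a|\le\eps\ \text{ for all }n\ge\delta t/2,\qquad U^a_n(u)>\mu_a-\eps\ \text{ for all }n\ge1,\ u\in[t/2,t].
\]
By Lemma~\ref{lem:basic}(a), \eqref{eq:clock} and~\eqref{eq:valid}, uniformly on bounded sets,
\begin{equation}\label{eq:bad}
\sum_{t\le T}\Pr(\cE_t(\eps)^c)\le C\min\{\eps^{-2}\log T,\ \eps^{-4}\}.
\end{equation}

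\begin{lemma}\label{lem:lead}
Let $t\ge2K$. On $\cE_t(\eps)$ we have $\mu_M-3\eps\le m_t\le\mu_M+\eps$, and every arm with $\mu_a>\mu_{M+1}+2\eps$ is a leader.
\end{lemma}

\begin{proof}
At all times $u\in[t/2,t]$, the sample means of the arms in $W_u$ are accurate to within $\eps$. Some leader has mean at most $\mu_M$, so $m_t\le\mu_M+\eps$. Each arm has at least $t/(4K)$ turns in $[t/2,t-1]$.

Let $B=\{a:\mu_a\ge\mu_M-2\eps\}$, and let $B'$ consist of $M-1$ arms of $B$ that are most played at time $t$. Pick $a\le M$ outside $B'$, and a turn $u$ of $a$ in that interval. If $a$ is not played at this turn, then $L_u$ is played and $m_u\ge U_a(u)>\mu_M-\eps$, so $L_u\subseteq B$. In either case an arm of $B\setminus B'$ is played. Thus some arm of $B\setminus B'$ has at least $t/(4K^2)=\delta t$ plays, and so does every arm of $B'$. Hence $W_t$ contains $M$ arms of $B$, and $m_t\ge\mu_M-3\eps$.

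Now let $\mu_a>\mu_{M+1}+2\eps$. Whenever $a\notin L_u$, some leader has mean at most $\mu_{M+1}$, and so $m_u\le\mu_{M+1}+\eps<\mu_a-\eps<U_a(u)$. So $a$ is played at each of its turns in the interval, and $a\in W_t$. If $a\notin L_t$, we would have $m_t\ge\bar Y_a(t)\ge\mu_a-\eps>m_t$, which is absurd.
\end{proof}

Let $\eta_t=(\log t)/\sqrt t$. For $\Delta_b>0$ fix $t_0\ge2K$ such that $\eta_t\le\Delta_b/3$ for $t\ge t_0$, and define
\[
\cN_b=\{n\ge1:\ U^b_n(t)>\mu_M-\eta_t\text{ for some }t\text{ with }\max(n,t_0)\le t\le T\}.
\]

\begin{lemma}\label{lem:reduce}
With each of the three indices, Algorithm~\ref{alg} is regular, and at every instance $R(T)\le\sum_b\Delta_b\,\E|\cN_b|+C$.
\end{lemma}

\begin{proof}
Let $\mu_b<\mu_M$ and $\eps=\Delta_b/5$. On $\cE_t(\eps)$, Lemma~\ref{lem:lead} shows that $b$ is not a leader, and that it is played only if $U_b(t)>\mu_b+2\eps$. Different plays of $b$ occur at different values of $N_b(t)$. So~\eqref{eq:coarse} and~\eqref{eq:bad} give the first inequality of Definition~\ref{def:reg}.

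Let $\mu_a>\mu_{M+1}$ and $\eps=(\mu_a-\mu_{M+1})/5$. On $\cE_t(\eps)$ the arm $a$ is a leader. If it is not played, it has been replaced by an arm $b$ with $U_b(t)>m_t=\bar Y_a(t)\ge\mu_a-\eps$. In that case all leaders have means above $\mu_{M+1}$. Hence $\mu_b\le\mu_{M+1}$ and $U_b(t)>\mu_b+2\eps$. The second inequality follows in the same way.

Finally, fix the instance, and take $\eps\le1$ with $5\eps$ at most the least positive difference of two means. On $\cE_t(\eps)$ every leader has mean at least $\mu_M-4\eps$, hence at least $\mu_M$. Every arm with $\mu_a>\mu_M$ is a leader whose sample mean exceeds $\mu_M+\eps\ge m_t$, so it is played. Outside a further event of probability $Ce^{-c\log^2t}$, all sample means in $W_t$ are accurate to within $\eta_t$. Then $m_t\ge\mu_M-\eta_t$, and for $t\ge t_0$ a play of $b$ forces $N_b(t)\in\cN_b$. The exceptional probabilities have a bounded sum by~\eqref{eq:bad}. Now use~\eqref{eq:proxy}.
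\end{proof}

From here on we fix $b$ and write $\ell=\log T$. Bounded values of $T$ are absorbed into the constants.

\subsection{Proof of Theorem~\ref{thm:exp}}

Fix a compact neighborhood of $\mu_b$ in $\cM$, of radius at most $\Delta_b/3$. The expected number of $n$ for which $\bar Y_n$ lies outside it is bounded. For any other $n\in\cN_b$, with its time $t$,
\[
cn\le n\KL{\bar Y_n}{\mu_M-\eta_t}\le g(t)+C.
\]
So $n\le C\log t$ and $n\eta_t\le C$. The divergence is Lipschitz on compact sets, and hence $n\KL{\bar Y_n}{\mu_M}\le g(T)+C$. On the other hand,
\[
n\KL{\bar Y_n}{\mu_M}\ge n\KL{\bar Y_n}{\mu_M}-n\KL{\bar Y_n}{\mu_b}=\ip{F_n}{(\theta_b-\theta_M)f-\Lambda(\theta_b)+\Lambda(\theta_M)},
\]
where $\theta_a$ is the parameter of arm $a$. The right side has drift $I_b$. Lemma~\ref{lem:renew} gives $\E|\cN_b|\le g(T)/I_b+C$, and Lemma~\ref{lem:reduce} concludes. \qed

\subsection{Proofs of the Upper Bound in Theorem~\ref{thm:gen} and of Corollary~\ref{cor:opt}}\label{a:gen}

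Write $P=P_b$. Let $\gamma_n$ be the least $\gamma$ with $|F_n-n\nu_P|\le\gamma n\nu_P$ entrywise, so that $\gamma_n\le C|\Xi_n|/n$. We have $A_n(Q)=\ip{F_n}{-\log Q}-\ip{F_n}{-\log P}$. Both $-\log Q$ and $-\log P$ are nonnegative, and $\ip{\nu_P}{-\log P}\le\log k$. So when $\gamma_n<1$, for all $Q$ simultaneously,
\begin{equation}\label{eq:unif}
A_n(Q)/n\ge(1-\gamma_n)\KL PQ-2\gamma_n\log k.
\end{equation}
By Lemma~\ref{lem:basic}(c) there is a $d>0$ such that $\KL PQ\ge2d$ whenever $\mu(Q)\ge\mu_M-\Delta_b/3$. Choose $\gamma_0<1$ so small that $\gamma_n\le\gamma_0$ implies
\begin{equation}\label{eq:drift}
A_n(Q)\ge\tfrac n2\KL PQ\ge nd\qquad\text{for all such }Q.
\end{equation}
Let $\sigma\ge1$ be the first index from which $\gamma_n\le\gamma_0$ holds forever. It has exponential tails from every initial state.

Since $\eps_Q\le1$, we get $Z_n\ge nd$ for $n\ge\sigma$, and so $\tau(x)\le\sigma+x/d+1$. Applying~\eqref{eq:drift} to the chain restarted at $\tau(x)$ gives $Z_{\tau(x)+j}\ge x+jd$ for all $j$ beyond an index with exponential tails. Hence, for $x,y\ge0$,
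\begin{equation}\label{eq:V}
\E\#\{n:Z_n<x+y\}\le V_b(x)+C(1+y),\qquad V_b(x+y)\le V_b(x)+C(1+y).
\end{equation}

Let $n\in\cN_b$ and $n\ge\sigma$. There are $t$ and $Q\in\cP$ with $\eps_Q>-\eta_t$ and $E_n(Q)<\beta_t(\eps_Q+\eta_t)$. Therefore
\begin{equation}\label{eq:star}
nd\le\tfrac n2\KL PQ\le A_n(Q)\le k^2\log(n+1)+\log\beta_t(\eps_Q+\eta_t).
\end{equation}
In particular $n\le C\log s_t\le C\ell$. There are two cases.
\begin{itemize}
\item If $\eps_Q\le\eta_t$, then $\beta_t(2\eta_t)\le C\ell^4$ by~\eqref{eq:clock}, and so $n\le C\log\ell$.
\item If $\eps_Q>\eta_t$, then $Q\in\cA$ and $\beta_t(2\eps_Q)\le C\eps_Q^2T\ell^2$, and so $Z_n<\ell+C\log\ell$.
\end{itemize}
By~\eqref{eq:V}, $\E|\cN_b|\le V_b(\ell)+C\log\ell$. Lemma~\ref{lem:reduce} gives the upper bound. The argument applies to the refined index as well, since that index is smaller.

For the corollary, if $I_b=\infty$ then $\tau(x)\le\sigma$. Otherwise~\eqref{eq:unif} gives
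\begin{equation}\label{eq:Zlow}
Z_n\ge nI_b-C|\Xi_n|\qquad(n\ge\sigma).
\end{equation}
For $x\ge1$, Lemma~\ref{lem:basic}(a) then yields
\[
V_b(x)\le C+x/I_b+\sum_{n>x/I_b}Ce^{-c(nI_b-x)^2/n}\le x/I_b+C\sqrt x.
\]
The limit follows from~\eqref{eq:first}. \qed

\subsection{Proof of Theorem~\ref{thm:all}(a)}

Both bounds of Theorem~\ref{thm:gen} apply (the converse is proved in Appendix~\ref{a:low}), so it suffices to expand $V_b$. Write $P=P_b$.

A bound on $\KL PQ$ bounds $Q$ from below on the edges of $P$. So the sublevel sets of $\KL P\cdot$ are compact subsets of $\cI$. Positive matrices attain every mean in $(\min f,\max f)$, so $\cQ_b$ is nonempty and compact. For $Q\in\cQ_b$, the edges of $Q$ include those of $P$ and $\mu(Q)\ne\mu(P)$, so $f$ is not trivial on $Q$. Uniformly over $\cQ_b$, the tilt $Q_{1/n}$ therefore has mean at least $\mu_M+c/n$, and $A_n(Q_{1/n})\le A_n(Q)+C$. In particular $\KL PQ=I_b$ on $\cQ_b$. With $\Psi(\xi)=\min_{Q\in\cQ_b}\ip\xi{\log(P/Q)}$ we obtain
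\begin{equation}\label{eq:Zup}
Z_n\le\min_{Q\in\cQ_b}A_n(Q)+C\log(n+1)=nI_b+\Psi(\Xi_n)+C\log(n+1).
\end{equation}

Conversely, $\gamma_n\to0$ almost surely. By~\eqref{eq:unif}, any $Q\in\cA$ with $A_n(Q)\le\min_{\cQ_b}A_n$ has $\KL PQ\le I_b+C\gamma_n$. By compactness it lies within $o(1)$ of $\cQ_b$. Then
\[
A_n(Q)=n\KL PQ+\ip{\Xi_n}{\log(P/Q)}\ge nI_b+\Psi(\Xi_n)-o(|\Xi_n|).
\]
So almost surely $Z_n=nI_b+\Psi(\Xi_n)+o(|\Xi_n|)+O(\log n)$.

Let $\tau=\tau(x)$ and $x\to\infty$. From $Z_{\tau-1}<x\le Z_\tau$ we get $\tau/x\to1/I_b$. The functional central limit theorem for the martingale of Lemma~\ref{lem:basic} shows that $\Xi_\tau/\sqrt x$ converges in law to $G_b/\sqrt{I_b}$. Hence $(\tau I_b-x)/\sqrt x$ converges in law to $-\Psi(G_b)/\sqrt{I_b}$, whose mean is $\omega_b/\sqrt{I_b}$. By~\eqref{eq:Zlow} and~\eqref{eq:Zup},
\[
|\tau I_b-x|\le C\big(\sigma+\log(\tau+1)+\max_{n\le\tau}|\Xi_n|\big).
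\]
The right side has second moment $O(x)$ by Lemma~\ref{lem:basic}(b). So the means converge, and $V_b(x)=x/I_b+\omega_bI_b^{-3/2}\sqrt x+o(\sqrt x)$. \qed

\subsection{Proof of Theorem~\ref{thm:all}(b)}

Fix $m=\mu_M$. A \emph{projection} of a positive matrix $P$ with $\mu(P)<m$ is a minimizer of $\KL P\cdot$ over $\{\mu\ge m\}$. It is again positive. Call $P$ \emph{generic} if
\[
\nu_P=(1-u)\nu_{P'}+u\,\nu_{Q^*}
\]
for some $u\in(0,1)$, some positive $P'$ with $\mu(P')<m$, and some projection $Q^*$ of $P'$.

\begin{lemma}\label{lem:generic}
Almost every $P$ with $\mu(P)<m$ is generic. If $P$ is generic, then $Q^*$ is its only projection, $\nu_P\in\Gamma_{Q^*}$, and on every compact set of positive matrices $Q$ with $\mu(Q)\ge m$,
\begin{equation}\label{eq:growth}
\KL PQ\ge\KL P{Q^*}+c\big(\eps_Q+|Q-Q^*|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:tilt}, $\frac d{d\theta}\KL{P'}{Q_\theta}=\mu(Q_\theta)-\mu(P')$. If $\mu(Q)>m$, a negative tilt therefore lowers the divergence at rate at least $m-\mu(P')$ until the mean reaches $m$. This must happen, because divergences are nonnegative. On a compact set it takes $|\theta|\ge c\eps_Q$. So projections have mean $m$, and $\KL{P'}Q\ge\KL{P'}{Q^*}+c\eps_Q$. By linearity in the edge measure,
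\[
\KL PQ-\KL P{Q^*}=(1-u)\big[\KL{P'}Q-\KL{P'}{Q^*}\big]+u\KL{Q^*}Q.
\]
With Lemma~\ref{lem:basic}(c) this gives~\eqref{eq:growth} and uniqueness.

Next let $Q$ be a projection of any positive $P$. At $\varphi=0$, the gradient of $\KL P{Q^\varphi}$ is $\nu_Q-\nu_P$. The gradient of $\mu(Q^\varphi)$ is $\nabla^2\Lambda_Q(0)f=\dot\nu_Q$, and $\ip{\dot\nu_Q}f>0$. By the Lagrange condition the two gradients are parallel. Thus $\nu_P\in\Gamma_Q$, and more precisely
\begin{equation}\label{eq:chart}
\nu_P=\psi(Q,\mu(P)),\qquad\psi(Q,y)=\nu_Q+(y-m)\,\dot\nu_Q/\ip{\dot\nu_Q}f.
\end{equation}

The positive matrices of mean $m$ form a smooth hypersurface $\Sigma$. Let $\mathcal J\subseteq\Sigma\times(-\infty,m)$ be the set of pairs $(Q,y)$ such that $\psi(Q,y)$ is the edge measure of a positive matrix with projection $Q$. This set is locally closed, so $y_0(Q)=\inf\{y:(Q,y)\in\mathcal J\}$ is a Borel function. If $(Q,y)\in\mathcal J$ and $y>y_0(Q)$, the corresponding matrix is generic. So the edge measures of the nongeneric positive matrices lie in the image of the graph of $y_0$. This graph is null by Fubini's theorem, and $\psi$ is a smooth map between manifolds of equal dimension. Finally, $P\mapsto\nu_P$ is a diffeomorphism on positive matrices.
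\end{proof}

Let $P=P_b$ be generic, and recall from Appendix~\ref{a:gen} that every $n\in\cN_b$ with $n\ge\sigma$ satisfies $n\le C_1\ell$, where we may take $C_1\ge1/I_b$. Put $\zeta=\max_{n\le C_1\ell}|\Xi_n|/\sqrt\ell$. By Lemma~\ref{lem:basic}(a), $\zeta^2$ has exponential tails uniformly in $T$. We show that every such $n$ satisfies
\begin{equation}\label{eq:goal}
A_n(Q^*)\le g(T)+C(1+\zeta^2).
\end{equation}
Since $A_n(Q^*)$ has drift $I_b$, Lemmas~\ref{lem:renew} and~\ref{lem:reduce} then give~\eqref{eq:sharp}.

If $n\le\ell/(2I_b)$, then $A_n(Q^*)\le\ell/2+C\zeta\sqrt\ell\le3\ell/4+C\zeta^2$, and~\eqref{eq:goal} holds.

Otherwise take $t$ and $Q$ with $\max\{E_n(Q),E'_n(Q,t)\}<\beta_t(\eps_Q+\eta_t)$. For large $T$, the discussion of~\eqref{eq:star} shows that $\eps_Q>\eta_t$, that $\KL PQ\le C$, and that $n$, $\log s_t$, $r^2$ and $\ell$ are of the same order. In particular $Q$ lies in a fixed compact set of positive matrices. Let $z=\sqrt n\,|Q-Q^*|$, and let $q$ be a grid point within $C/r$ of $\nu_P$. Then
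\begin{align*}
\log(\tilde q[n]/P[n])&=-n\KL P{\tilde q}-\ip{\Xi_n}{\log(P/\tilde q)}\ge-C(1+\zeta),\\
r\dist(q,\Gamma_Q)&\le C(1+z),\\
A_n(Q)-A_n(Q^*)&\ge c(n\eps_Q+z^2)-C\zeta z.
\end{align*}
The first line uses $|\tilde q-P|\le C/r$. The second uses $\nu_P\in\Gamma_{Q^*}$ and the smoothness of $Q\mapsto(\nu_Q,\dot\nu_Q)$. The third uses~\eqref{eq:growth}. Combining them and minimizing over $z\ge0$,
\[
\log E_n'(Q,t)\ge A_n(Q^*)-\tfrac12\log\ell+cn\eps_Q-C(1+\zeta^2).
\]
On the other hand, with the same $c$,
\[
\log\beta_t(2\eps_Q)\le\log s_T-2\log\ell+2\log\big(2\ell\eps_Q(1+C\ell\eps_Q)\big)\le\log s_T-2\log\ell+cn\eps_Q+C.
\]
Comparing the two displays gives~\eqref{eq:goal}. \qed

\section{General Lower Bounds}\label{a:low}

Write $N=N_b(T)$. Let $\Pr_Q$ be the law of the history, states included, when $P_b$ is replaced by a matrix $Q\in\cA$ at finite divergence. The likelihood ratio of $\Pr$ to $\Pr_Q$ is $e^{A_N(Q)}$. Lemma~\ref{lem:basic}(b) and the data processing inequality give
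\begin{equation}\label{eq:dp}
\KL{P_b}Q\,\E N+C\ge\KL\Pr{\Pr_Q}\ge\Pr(N\le T/2)\log\frac1{\Pr_Q(N\le T/2)}-\log2.
\end{equation}
In the modified instance the $(M+1)$-th largest mean is $\mu_M$, so each round without $b$ costs at least $\eps_Q$. For a uniformly good rule, $\Pr(N\le T/2)\to1$ and $\Pr_Q(N\le T/2)=o(T^{\alpha-1})$ for every $\alpha>0$. This proves~\eqref{eq:first}. For a regular rule we have, uniformly for $Q$ in a bounded set,
\begin{equation}\label{eq:alt}
\E_Q[T-N]\le C\ell/\eps_Q^2,\qquad\Pr_Q(N\le T/2)\le C\ell/(T\eps_Q^2).
\end{equation}

\subsection{Proof of the Lower Bound in Theorem~\ref{thm:gen}}

If $I_b=\infty$ then $V_b$ is bounded and there is nothing to prove for arm $b$. Otherwise fix $Q_0\in\cA$ at finite divergence. Since $A_n(Q_0)\le Cn$, a change of measure and~\eqref{eq:alt} give $\Pr(N<c_0\ell)\le C\ell/\sqrt T$ for a small $c_0>0$.

Let $x=\ell-(k^2+2)\log\ell$, and consider the event $B=\{\sigma\le c_0\ell\le N<\tau(x)\}$. On $B$ we have $N\le C\ell\le T/2$, and some $Q\in\cA$ has $A_N(Q)<x+2\log\eps_Q$. By~\eqref{eq:drift}, $\KL{P_b}Q\le2/c_0$.

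The matrices of $\cA$ that satisfy this last inequality form a bounded set, on which the numbers $\log Q(x',y')$, for edges $(x',y')$ of $P_b$, are bounded. Partition the set into at most $C\ell^{k^2}$ cells, in each of which these numbers vary by at most $1/\ell$. In each cell pick a $Q'$ for which $\eps_{Q'}$ is at least half the supremum over the cell. On $B$, one of these representatives satisfies
\[
A_N(Q')\le x+2\log\eps_{Q'}+C.
\]
Changing measure to $\Pr_{Q'}$ and using~\eqref{eq:alt}, this happens together with $N\le T/2$ with probability at most $Ce^x\ell/T$. A union bound gives $\Pr(B)\le C/\ell$, and so $\Pr(N<\tau(x))\le C/\ell$. As $\tau(x)\le\sigma+C\ell$,
\[
\E N\ge V_b(x)-\E[\tau(x);N<\tau(x)]\ge V_b(x)-C\ge V_b(\ell)-C\log\ell,
\]
where the last step is~\eqref{eq:V}. Now use~\eqref{eq:proxy}. \qed

\subsection{Proof of Theorem~\ref{thm:low}}

Fix a large $T_0$, and in this subsection let $\ell=\log T_0$. For an anytime rule, $\Av$ denotes the average over the powers of two $T\in[\sqrt{T_0},T_0]$. For any other rule it denotes evaluation at $T=T_0$.

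\begin{lemma}\label{lem:curve}
Fix the arms other than $b$, and let $m$ be the $M$-th largest of their means. Let $Q\in\cP$ have mean $m$. Let $\{P_y:y\in J\}\subseteq\cP$ be a Borel family with the same edges as $Q$ and with $\mu(P_y)=y\le m-c$. Suppose that all these matrices lie in a compact bounded set. For every Borel $w:J\to[0,1]$, with $\E_y$ referring to $P_b=P_y$,
\[
\int_Jw(y)\,\Av\big[\KL{P_y}Q\,\E_yN_b(T)-\log T+\kappa\log\log T\big]\,dy\ge-C.
\]
The constant depends only on the rule, the compact set and $c$.
\end{lemma}

\begin{proof}
Let $Q'=Q_{1/\ell}$. It belongs to $\cP$, and $\eps_{Q'}\ge c/\ell$ because $f$ is not trivial on $Q$. Put $\alpha_T=\Pr_{Q'}(N_b(T)\le T/2)$. By~\eqref{eq:alt}, $T\alpha_T\le C\ell^3$.

For an anytime rule more is true. The number $T-N_b(T)$ is nondecreasing in $T$. So, summing over powers of two,
\[
\sum_{T\le T_0}T\,\mathbf 1\{N_b(T)\le T/2\}\le4\,(T_0-N_b(T_0)).
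\]
The right side has expectation at most $C\ell^3$ under $\Pr_{Q'}$, and $\Av$ has order $\ell$ terms. Thus $\Av[T\alpha_T]\le C\ell^2$. In both cases Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\Av\log(1+T\alpha_T)\le(\kappa+\tfrac12)\log\ell+C.
\end{equation}

Let $W=\int w>0$, let $Y$ have density $w/W$, and let $\bar\Pr$ be the mixture of the laws $\Pr_y$ of the history $H$ up to time $T$. Then
\begin{equation}\label{eq:decomp}
\int\KL{\Pr_y}{\Pr_{Q'}}\frac{w(y)}W\,dy=\KL{\bar\Pr}{\Pr_{Q'}}+\mathrm I(Y;H),
\end{equation}
where $\mathrm I$ is mutual information. We bound the three terms in turn.

Regularity gives $\E_yN\le C\ell$, and $\KL{P_y}{Q'}\le\KL{P_y}Q+C/\ell$. By the first inequality in~\eqref{eq:dp}, $\KL{\Pr_y}{\Pr_{Q'}}\le\KL{P_y}Q\,\E_yN+C$.

Since $\bar\Pr(N>T/2)\le C\ell/T$, data processing gives
\[
\KL{\bar\Pr}{\Pr_{Q'}}\ge\Big(1-\frac{C\ell}T\Big)\log\frac1{\alpha_T+1/T}-\log2\ge\log T-\log(1+T\alpha_T)-C.
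\]

Finally let $n_1=\lfloor c_0\ell\rfloor$, with $c_0$ so small that $n_1\KL{P_y}{Q'}\le\frac14\log T$ for all $y$. A change of measure and Lemma~\ref{lem:basic}(a) give
\[
\Pr_y(N<n_1)\le\Pr_y\Big(\max_{n\le n_1}A_n(Q')>\tfrac12\log T\Big)+\sqrt T\,\alpha_T\le C/\ell.
\]
Let $\hat Y=\bar Y^b_{n_1}$ if $N\ge n_1$, and $\hat Y=0$ otherwise. This is a function of $H$, and $\E|\hat Y-Y|\le C/\sqrt\ell$. The differential entropy of $Y$ is at least $\log W$. That of $Y-\hat Y$ is at most $\log(2e\,\E|Y-\hat Y|)$, the value for a Laplace distribution. So
\[
\mathrm I(Y;H)\ge\log W+\tfrac12\log\ell-C.
\]

Insert these bounds in~\eqref{eq:decomp}, apply $\Av$, and use~\eqref{eq:jensen} and $\log\log T=\log\ell+O(1)$. The integral in the lemma is then at least $W(\log W-C)$. This is bounded below because $J$ is bounded.
\end{proof}

Suppose that the expression in braces in Theorem~\ref{thm:low} tends to $-\infty$ on a set of positive measure. By Egorov's theorem it does so uniformly on a compact set $\mathcal C$ of positive measure. We may assume that on $\mathcal C$ the means are distinct and in a fixed order. When $\cP=\cI$ we may also assume that all matrices are positive and, by Lemma~\ref{lem:generic}, that all suboptimal arms are generic.

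For each suboptimal $b$, fix the other arms and integrate over $P_b$. In an exponential family use the coordinate $y=\mu_b$, with $Q$ the matrix of arm $M$. When $\cP=\cI$ use the coordinates $(Q,y)$ of~\eqref{eq:chart}, where $Q$ is the unique projection of $P_b$, and integrate first in $y$. In both cases $\KL{P_y}Q=I_b$, the coordinates stay in a compact set, and the Jacobian is bounded. Apply Lemma~\ref{lem:curve} with $w$ a fixed multiple of the product of the indicator of $\mathcal C$, the Jacobian and $\Delta_b/I_b$. Integrating over the remaining coordinates gives
\[
\int_{\mathcal C}\Delta_b\,\Av\Big[\E N_b(T)-\frac{\log T-\kappa\log\log T}{I_b}\Big]\ge-C.
\]
Sum over $b$ and use~\eqref{eq:proxy}. As $T_0\to\infty$, this contradicts the uniform convergence to $-\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:iid}}

The proofs of Theorems~\ref{thm:exp} and~\ref{thm:low} use the finite state space only at the following points.
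\begin{enumerate}
\item In Lemma~\ref{lem:max} the eigenvector terms are now absent. The map $\chi:\Theta\to\R$ is still onto: as $\Theta$ is open, $\Lambda$ and hence $|\Lambda'|$ tend to infinity at a finite endpoint.
\item Lemma~\ref{lem:basic} is applied only to sums of rewards and to log-likelihood ratios, which are affine in them. Its second bound in (a) holds for sample means and $\eps\le1$ by the exponential martingale and Ville's inequality, because $\Lambda''$ is bounded near any compact subset of $\Theta$. Wald's identity replaces (b). In Lemma~\ref{lem:curve}, Kolmogorov's inequality gives the bound $C/\ell$ for the maximum of $A_n(Q')$.
\item Lemma~\ref{lem:renew} is needed only for constant $\zeta$. The mean overshoot of a random walk with increments $X$ and drift $d>0$ is at most $\E(X^+)^2/d$ \citep{Lorden70}. The expected number of later returns below the level is bounded by Chernoff's inequality.
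\item In Lemma~\ref{lem:reduce} we replace each $\eps$ by $\min\{\eps,1\}$. This changes only constants, because gaps are bounded on compact sets of parameters.
\end{enumerate}
With these substitutions every step is unchanged. \qed

\end{document}
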